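\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{question}[thm]{Question}

\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\LS}{L\"owenheim-Skolem }

\title{Defining symmetric grounds by transitive collapses}
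\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Usuba proved in $\ZF$ that the symmetric grounds of the universe are
uniformly definable if there is a proper class of \LS cardinals.
We give a short, self-contained proof of this theorem.
It rests on an explicit test: a set belongs to a symmetric ground $W$
exactly when the transitive collapses of suitable elementary submodels
send it into a fixed rank initial segment of $W$.
\end{abstract}

\maketitle

\section{Introduction}
An inner model $W$ of $\ZF$ is a \emph{ground} if $V$ is a generic extension
of $W$, and a \emph{symmetric ground} if $V$ is a symmetric extension of $W$.
For models of $\ZFC$, Laver \cite{L} and Woodin \cite{W} showed that every
ground is definable with parameters. The uniform version of this fact is the
starting point of the set-theoretic geology of Fuchs-Hamkins-Reitz \cite{FHR}.
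Gitman-Johnstone \cite{GJ} obtained definability for certain forcings from
dependent choice principles. Usuba introduced the hypothesis $\CLS$, which says
that the \LS cardinals are unbounded (see Section 3). From it he derived the
uniform definability of grounds \cite{U2}, and then the following theorem.

\begin{thm}[Usuba \cite{U}, in $\ZF$]\label{main}
If $\CLS$ holds, then for some formula $\varphi(x,y)$ of the language $\{\in\}$,
the classes $\overline{W}_r=\{x \mid \varphi(x,r)\}$ have these properties:
\begin{enumerate}
\item Each $\overline{W}_r$ is a symmetric ground of $V$, and $r \in \overline{W}_r$.
\item Each symmetric ground of $V$ equals $\overline{W}_r$ for some set $r$.
\end{enumerate}
\end{thm}

The only earlier proof we know is the one in \cite{U}, which builds on \cite{U2}.
It adapts the covering and approximation properties of Hamkins \cite{H} to $\ZF$,
proves a uniqueness theorem for models of a fragment of $\ZF$ with these
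properties, and assembles inner models from the unique set models so obtained.
To reach a symmetric ground, it shows that \LS cardinals survive forcing,
establishes the two properties in a generic extension of $V$, and brings them
back to $V$. A further lemma compares the classes defined in $V$ with those
defined in its generic extensions.

In this paper we define $W$ directly. Let $\pi_X$ denote the transitive
collapsing map of $X$. For a suitable $\ka$ we show that
\[
x \in W \iff \pi_X(x) \in W \cap V_\ka \text{ for almost all } X.
\]
Here $X$ ranges over sufficiently closed elementary submodels which collapse
into $V_\ka$, and ``almost all'' means all those containing some fixed set.
The uniqueness theorem, the fragment of $\ZF$, the preservation of \LS cardinals,
and the comparison with generic extensions all become unnecessary.
Apart from one elementary lemma about names, the equivalence is proved entirely in $V$.

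Several ideas come from earlier work, the closest being Section 4 of \cite{U2}.
The two constructions with names in Lemma \ref{names} are standard and are used
there. It is also shown there, from covering and approximation, that a closed
elementary submodel meets a rank of the inner model in a set of that model.
Proposition \ref{collapse}\,(1) follows that argument, with the approximation
property replaced by Lemma \ref{sandwich}, a variant of a step in Usuba's proof
of approximation. Our observation is that the same lemma lets $\pi_X$ detect
membership in $W$, so that nothing more is needed.
Testing a property on almost all small substructures is familiar from
Kueker \cite{Ku}, and we discard unsuitable parameters as in \cite{FHR}.

\section{Preliminaries}
\textbf{Our base theory is $\ZF$, and all forcing notions are sets.}
A class $W$ need not be definable, but comprehension and replacement are assumed
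for the language $\{\in, W\}$. An \emph{inner model} is a transitive class model
of $\ZF$ which contains the ordinals. For an inner model $W$ we write
$W_\alpha=W \cap V_\alpha$; this set belongs to $W$.

Besides the forcing theorem and the transitive collapse, we use one textbook fact.

\begin{thm}[Theorem 13.9 in \cite{J}]\label{inner}
A transitive class $W$ is an inner model if and only if it is closed under the
(finitely many) G\"odel operations and every subset of $W$ is included in an
element of $W$.
\end{thm}

A class $W$ enters the forcing language of a poset $\bbP$ as a predicate
$\check W$. By definition, $p \Vdash \dot x \in \check W$ when the conditions
forcing $\dot x=\check a$ for some $a \in W$ are dense below $p$.
We use Usuba's formal definition of symmetric grounds. The description by
symmetric systems is treated in Note \ref{systems}.

\begin{define}[Definition 4.5 in \cite{U}]\label{sg}
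An inner model $W$ is a \emph{symmetric ground} of $V$ if, for some poset
$\bbQ \in W$, some poset $\bbP$ forces ``the universe is $\check W[H]$ for a
$(\check W,\bbQ)$-generic filter $H$''.
\end{define}

\begin{lemma}\label{sentence}
A single sentence of the language $\{\in,W\}$ expresses that the class $W$ is a
symmetric ground of $V$.
\end{lemma}
\begin{proof}
Being an inner model is one sentence by Theorem \ref{inner}.
The statement to be forced is one formula with parameter $\bbQ$: there is a filter
$H \subseteq \bbQ$ meeting all dense subsets of $\bbQ$ in $\check W$, such that
every set is $\tau^H$ for some $\bbQ$-name $\tau \in \check W$.
The forcing relation for a fixed formula is obtained from the atomic cases in
finitely many steps, uniformly in $\bbP$, and the atomic cases are definable in
$\seq{V,\in,W}$.
\end{proof}

\section{Choiceless hulls}
In this section we put the submodels given by \LS cardinals into a convenient form.

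\begin{define}[\cite{U2}, \cite{U}]\label{ls}
A \emph{\LS cardinal} is an uncountable cardinal $\ka$ with the following property.
Given $\gamma<\ka \le \alpha$ and $x \in V_\alpha$, one can find $\beta \ge \alpha$
and $X \prec V_\beta$ such that $V_\gamma \cup \{x\} \subseteq X$, every function
from $V_\gamma$ to $X \cap V_\alpha$ is in $X$, and the transitive collapse of $X$
is in $V_\ka$. $\CLS$ asserts that these cardinals form a proper class.
\end{define}

Call a set \emph{$\gamma$-small} if it is the range of a function defined on a
subset of $V_\gamma$. \textbf{Smallness is always computed in $V$.}
It is preserved by passing to subsets and by increasing $\gamma$.
If $\alpha>\gamma$ is a limit ordinal and $b \in V_\alpha$ is $\gamma$-small, then
the witnessing functions lie in $V_\alpha$. So $V_\alpha$ defines $\gamma$-smallness
correctly from the parameter $V_\gamma$.

\begin{define}
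A set $X$ is a \emph{$\gamma$-hull} if there is a limit ordinal $\alpha>\gamma$
such that $V_\gamma \in X \prec V_\alpha$ and
\[
b \in X \iff b \subseteq X \qquad \text{for every $\gamma$-small } b \in V_\alpha.
\]
Its collapsing map is given by $\pi_X(x)=\{\pi_X(y) \mid y \in x \cap X\}$ for $x \in X$.
If moreover $\ran(\pi_X) \subseteq V_\ka$, then $X$ is a \emph{$(\gamma,\ka)$-hull}.
\end{define}
A $(\gamma,\ka)$-hull $X$ is $\ka$-small, as $\pi_X^{-1}$ witnesses.

\begin{lemma}\label{hulls}
If $\ka$ is a \LS cardinal and $\gamma<\ka$, then any finitely many sets
$z_1,\dotsc,z_n$ are elements of a common $(\gamma,\ka)$-hull.
\end{lemma}
\begin{proof}
Take a limit ordinal $\alpha>\ka$ with $z_1,\dotsc,z_n \in V_\alpha$.
Apply Definition \ref{ls} to $\gamma$, $\alpha+\om$, and
$\seq{V_\alpha,V_\gamma,z_1,\dotsc,z_n}$ to get $X' \prec V_\beta$, and let
$X=X' \cap V_\alpha$. Since $V_\alpha \in X'$, we have $X \prec V_\alpha$.
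Since $V_\alpha$ is transitive, $\pi_X$ is a restriction of $\pi_{X'}$, so its
values lie in $V_\ka$.

Let $b \in V_\alpha$ be $\gamma$-small. We may assume $b \neq \emptyset$, so there
is a surjection $f:V_\gamma \to b$. If $b \in X$, then we can take $f \in X$, and
$b \subseteq X$ because $V_\gamma \subseteq X$. If $b \subseteq X$, then
$f \in X' \cap V_\alpha=X$, and so $b=\ran(f) \in X$.
\end{proof}

\section{Symmetric grounds}
In this section we prove Theorem \ref{main}.
Fix a symmetric ground $W$, posets $\bbP$ and $\bbQ$ as in Definition \ref{sg},
and an ordinal $\rho$ with $\bbQ \subseteq V_\rho$.
For a set $A \subseteq W$, let $I(A)=\calP(A) \cap W$, ordered by inclusion.

\begin{lemma}\label{names}
\begin{enumerate}
\item For every set $A \subseteq W$, $I(A)$ has a $\rho$-small cofinal subset.
\item For every $\delta$ there is $\gamma \ge \delta$ such that each
$\delta$-small subset of $W$ is included in a $\gamma$-small element of $W$.
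\end{enumerate}
\end{lemma}
\begin{proof}
Both assertions concern only $\seq{V,\in,W}$, so we may verify them after forcing
with $\bbP$. Thus we have a $(W,\bbQ)$-generic $H$ with $V \subseteq W[H]$.
Below, names are $\bbQ$-names in $W$, and $\Vdash$ is computed in $W$.

(1). Take $\theta$ with $A \subseteq W_\theta$ and a name $\dot A$ with
$\dot A^H=A$. For $q \in \bbQ$, let
\[
A_q=\{a \in W_\theta \mid q \Vdash \check a \in \dot A\}.
\]
The map $q \mapsto A_q$ is in $W$. Hence $\{A_q \mid q \in \bbQ,\ A_q \subseteq A\}$
belongs to $V$ and is a $\rho$-small subset of $I(A)$. If $c \in I(A)$, then some
$q \in H$ forces $\check c \subseteq \dot A$, and $c \subseteq A_q \subseteq A$.

(2). Take a name $\sigma$ with $\sigma^H=V_\delta$, and $\gamma \ge \delta$ with
$\bbQ \times \dom(\sigma) \subseteq V_\gamma$. Let $b \subseteq W$ be the range of
a function $f=\dot f^H$ with $\dom(f) \subseteq V_\delta$. In $W$, define a partial
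function $g$ on $\bbQ \times \dom(\sigma)$ by
\[
g(q,\tau)=a \iff q \Vdash \text{``$\dot f$ is a function and
$\seq{\tau,\check a} \in \dot f$\,''}.
\]
Then $\ran(g)$ is a $\gamma$-small element of $W$. Every element of $\dom(f)$ is
$\tau^H$ for some $\tau \in \dom(\sigma)$, so $b \subseteq \ran(g)$ by the forcing
theorem.
\end{proof}

The next lemma will be applied twice.

\begin{lemma}\label{sandwich}
Let $A \subseteq W$, and let $X$ be an $\eta$-hull with $\eta \ge \rho$ and
$I(A) \in X$. If $X \cap A \subseteq c \subseteq A$ for some $c \in W$, then $A \in W$.
\end{lemma}
\begin{proof}
By Lemma \ref{names}\,(1) and elementarity, $I(A)$ has an $\eta$-small cofinal
subset $\calC \in X$. Then $\calC \subseteq X$, so after enlarging $c$ within $I(A)$
we may assume $c \in X$. Also $A=\bigcup I(A) \in X$. Now $A \setminus c$ belongs to
$X$ and has no element in $X$. By elementarity it is empty, so $A=c \in W$.
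\end{proof}

\begin{prop}\label{collapse}
Let $\delta>\rho$ be a \LS cardinal, and let $\gamma \ge \delta$ be as in
Lemma \ref{names}\,(2). Suppose $X$ is a $\gamma$-hull and $W_{\theta+1} \in X$. Then:
\begin{enumerate}
\item $X \cap W_\theta \in W$.
\item For every $x \in X \cap V_\theta$, we have $x \in W \iff \pi_X(x) \in W$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha$ witness that $X$ is a $\gamma$-hull, and put $A=X \cap W_\theta$.
Observe that $W_\theta=\bigcup W_{\theta+1} \in X$.

(1). By Lemma \ref{hulls}, there is a $(\rho,\delta)$-hull $Y$ with $I(A) \in Y$.
The set $Y \cap A \in V_\alpha$ is a $\delta$-small subset of $X$, so it belongs to $X$.
By the choice of $\gamma$, it is included in a $\gamma$-small $c \in W$.
Intersecting with $W_\theta$, we get such a $c$ in $W_{\theta+1}$, and by elementarity
we get one in $X \cap W_{\theta+1}$. Being $\gamma$-small, this $c$ is a subset of $X$.
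Thus $Y \cap A \subseteq c \subseteq A$, and Lemma \ref{sandwich}, applied to $Y$,
gives $A \in W$.

(2). Let $\pi$ be the restriction of $\pi_X$ to $A$. As $W_\theta$ is transitive,
$\pi(a)=\{\pi(a') \mid a' \in a \cap A\}$ for all $a \in A$. By (1) this recursion can
be carried out in $W$, so $\pi \in W$. This proves the forward implication.

We prove the converse by $\in$-induction on $x \in X \cap V_\theta$.
Suppose $\pi_X(x) \in W$. For each $y \in x \cap X$ we have
$\pi_X(y) \in \pi_X(x) \subseteq W$, so $y \in W_\theta$ by the induction hypothesis.
By elementarity $x \subseteq W_\theta$. Hence
$I(x)=\calP(x) \cap W_{\theta+1} \in X$, and
\[
X \cap x=\{a \in A \mid \pi(a) \in \pi_X(x)\} \in W.
\]
Lemma \ref{sandwich}, applied to $X$ and the set $x$ with $c=X \cap x$, gives $x \in W$.
\end{proof}

We can now write down the definition.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi(x,r)$ be the following formula of the language $\{\in\}$:
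\begin{quote}
$r$ is a triple $\seq{\gamma,\ka,w}$ with $\gamma,\ka$ ordinals, and there is a set $z$
such that $\pi_X(x) \in w$ for every $(\gamma,\ka)$-hull $X$ with $x,z \in X$.
\end{quote}
Put $U_r=\{x \mid \psi(x,r)\}$.

Let $W$ be any symmetric ground, with $\rho$ as above. By $\CLS$, choose a \LS cardinal
$\delta>\rho$, then $\gamma$ as in Lemma \ref{names}\,(2), and then a \LS cardinal
$\ka>\gamma$. Let $r=\seq{\gamma,\ka,W_\ka} \in W$. We claim that $W=U_r$.

Take a set $x$ and an ordinal $\theta$ with $x \in V_\theta$.
If $x \in W$, then $z=W_{\theta+1}$ witnesses $\psi(x,r)$, because
Proposition \ref{collapse} gives $\pi_X(x) \in W \cap V_\ka$ for every
$(\gamma,\ka)$-hull $X$ with $x,z \in X$.
Conversely, suppose $z$ witnesses $\psi(x,r)$. By Lemma \ref{hulls}, there is a
$(\gamma,\ka)$-hull $X$ with $x,z,W_{\theta+1} \in X$. Then $\pi_X(x) \in W_\ka$, and
$x \in W$ by Proposition \ref{collapse}. This proves the claim.

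It remains to discard the unsuitable parameters. Substituting $\psi(\cdot,r)$ for the
predicate in the sentence of Lemma \ref{sentence}, we obtain a formula $\chi(r)$ of the
language $\{\in\}$ which says that $U_r$ is a symmetric ground of $V$.
Let $\varphi(x,r)$ be
\[
\bigl(\chi(r) \land \psi(r,r)\bigr) \rightarrow \psi(x,r).
\]
If $U_r$ is a symmetric ground with $r \in U_r$, then $\overline{W}_r=U_r$.
Otherwise $\overline{W}_r=V$, which contains $r$ and is a symmetric ground via trivial
posets. This gives (1), and the claim gives (2).
\end{proof}

\begin{note}\label{systems}
One may instead take ``$W$ is a symmetric ground'' to mean that
$V=\mathrm{HS}_\calF^H$, the class of values of the hereditarily symmetric names, for a
symmetric system $\seq{\bbQ,\calG,\calF} \in W$ and a $(W,\bbQ)$-generic $H$ in some
outer universe. This is equivalent to Definition \ref{sg} by Proposition 4.4 in \cite{U},
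but our proof covers this reading without that proposition.

Grigorieff \cite{G} proved that a generic extension $W[H]$ is a generic extension of each
of its symmetric submodels (see also \cite{KS}). So a class $W$ as above satisfies
Definition \ref{sg}, and the claim in the last proof applies to it.
By the same theorem, these classes are exactly the inner models $W$ such that, for some
symmetric system $\seq{\bbQ,\calG,\calF} \in W$, some poset forces
``$\check V=\mathrm{HS}_\calF^H$ for a $(\check W,\bbQ)$-generic $H$'', with
$\mathrm{HS}_\calF$ computed in $\check W$. As in Lemma \ref{sentence}, this condition is
one sentence of the language $\{\in,W\}$, and we use it to form $\chi$.
\end{note}

\section{Questions}
The implication $b \subseteq X \Rightarrow b \in X$ was used only once, to get
$Y \cap A \in X$ in Proposition \ref{collapse}\,(1). The rest of the argument needs only
the \emph{weakly \LS cardinals} of \cite{U2}, whose definition omits closure under functions.

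\begin{question}
Does the conclusion of Theorem \ref{main} follow from a proper class of weakly \LS cardinals?
\end{question}

To define a given symmetric ground we used two \LS cardinals of $V$.

\begin{question}
Is a symmetric ground definable with parameters whenever there is one \LS cardinal above
the rank of the poset $\bbQ$ in Definition \ref{sg}?
\end{question}

\begin{thebibliography}{99}
\bibitem{FHR} G.~Fuchs, J.~D.~Hamkins, J.~Reitz,
\emph{Set-theoretic geology}.
Ann. Pure Appl. Logic 166 (2015), 464--501.

\bibitem{GJ} V.~Gitman, T.~A.~Johnstone,
\emph{On ground model definability}. arXiv:1311.6789.

\bibitem{G} S.~Grigorieff,
\emph{Intermediate submodels and generic extensions in set theory}.
Ann. of Math. 101 (1975), 447--490.

\bibitem{H} J.~D.~Hamkins,
\emph{Extensions with the approximation and cover properties have no new large cardinals}.
Fund. Math. 180 (2003), 257--277.

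\bibitem{J} T.~Jech,
\emph{Set Theory}. The third millennium edition, Springer, 2003.

\bibitem{KS} A.~Karagila, J.~Schilhan,
\emph{Towards a theory of symmetric extensions}. arXiv:2602.17338.

\bibitem{Ku} D.~W.~Kueker,
\emph{Countable approximations and L\"owenheim-Skolem theorems}.
Ann. Math. Logic 11 (1977), 57--103.

\bibitem{L} R.~Laver,
\emph{Certain very large cardinals are not created in small forcing extensions}.
Ann. Pure Appl. Logic 149 (2007), 1--6.

\bibitem{U2} T.~Usuba,
\emph{Choiceless L\"owenheim-Skolem property and uniform definability of grounds}.
arXiv:1904.00895.

\bibitem{U} T.~Usuba,
\emph{Geology of symmetric grounds}. arXiv:1912.10246.

\bibitem{W} W.~H.~Woodin,
\emph{The continuum hypothesis, the generic-multiverse of sets, and the $\Omega$ conjecture}.
In: Set Theory, Arithmetic, and Foundations of Mathematics, Cambridge University Press, 2011.
\end{thebibliography}

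\end{document}
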